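# Tensorization of $L^p$ Poincaré inequalities and moment estimates without an upper growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Bednorz and Wolff derived $L^p$ Sobolev inequalities from modified log-Sobolev inequalities whose energy grows at most like a power $\beta<\infty$. We remove this restriction for product measures by proving a tensorization theorem for $L^p$ Poincaré inequalities. This proves the Adamczak–Wolff conjecture, the case $\beta=\infty$, for products. For powers of a measure on the line we replace the log-Sobolev hypothesis by a necessary and sufficient condition. For arbitrary measures we remove the dependence of the constant on $\beta$, and we show that the conjecture fails without independence.

## 1. Introduction

All reference measures are absolutely continuous probability measures on Euclidean spaces. We write $\|\cdot\|_p$ for $L^p$ norms, $|\cdot|$ for the Euclidean norm and $k'=k/(k-1)$. The letter $C$ denotes universal constants. The function $f$ is always locally Lipschitz. By truncation and Fatou's lemma, it suffices to prove our inequalities for bounded $f$.

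### 1.1. Known results

Call a Borel function $\Psi:\mathbb R^n\to[0,\infty]$ *admissible* if it satisfies condition (C) of [ABW]. This means that it is even, vanishes exactly at $0$, is continuous at $0$, tends to infinity at infinity, and $s\mapsto\Psi(sx)/s$ is non-decreasing and left-continuous on $(0,\infty)$. Put
$$\Psi_t(x)=\Psi(tx)/t,\qquad |x|_{\Psi_t}=\inf\{a>0:\Psi_t(x/a)\le1\}.$$
Both quantities are non-decreasing in $t$. A measure satisfies $dmLSI(\Psi,D,d)$ if
$$\operatorname{Ent}F^2\le D\,\mathbb E\,\Psi(\nabla F/F)F^2+d\,\mathbb EF^2$$
for all bounded, locally Lipschitz $F>0$. When $d=0$ we write $mLSI(\Psi,D)$.

Suppose that for some $K\ge1$ and $1<\alpha\le2\le\beta<\infty$,
$$K^{-1}s^\alpha\Psi(x)\le\Psi(sx)\le Ks^\beta\Psi(x)\qquad(s\ge1).\tag{G}$$
Put $L=\max\{(KD)^{1/\alpha},(KD)^{1/\beta}\}$. The main theorem of [ABW] extends results of Aida–Stroock [AS] and Adamczak–Wolff [AW]. It states that $mLSI(\Psi,D)$ implies
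$$\|f-\mathbb Ef\|_p\le C\Big(\frac L{\alpha-1}+(\beta KD)^{1/\alpha}\Big)\big\||\nabla f|_{\Psi_p}\big\|_p\qquad(p\ge\beta).\tag{1}$$
Two questions are recorded in [ABW, §3.2.1].

**Question 1 (the Adamczak–Wolff conjecture).** Let $\Psi_{BL}(x)=|x|^2$ if $|x|_\infty\le1/2$, and $\Psi_{BL}(x)=\infty$ otherwise. This is the energy of Bobkov and Ledoux [BL]. Does $mLSI(\Psi_{BL},D)$ imply
$$\|f-\mathbb Ef\|_p\le C_D\Big(\sqrt p\,\big\||\nabla f|_2\big\|_p+p\,\big\||\nabla f|_\infty\big\|_p\Big)\,?\tag{2}$$
In [AW] a weaker bound is proved, with $\||\nabla f|_\infty\|_\infty$ in the last term.

**Question 2.** Under (G) and $dmLSI(\Psi,D,d)$, is $\|f\|_p$ bounded by a constant times $\|f\|_2+\||\nabla f|_{\Psi_p}\|_p$ for all $p\ge2$?

Later work relates modified log-Sobolev inequalities to Beckner-type inequalities [APS, BS]. To my knowledge, (1) has remained the best general bound, and both questions have remained open.

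### 1.2. New results for products

Say that $\mu$ satisfies $P_k(c)$ if $\|u-\mathbb Eu\|_k\le c\,\||\nabla u|\|_k$ for all bounded Lipschitz $u$. Thus $P_2$ is the Poincaré inequality.

**Theorem A (tensorization).** Let $p\ge2$. Suppose that $\mu_i$ on $\mathbb R^{n_i}$ satisfies $P_k(c_i(k))$ for $2\le k\le p$ and $1\le i\le n$. Set $c_i(k)=c_i(2)\sqrt{k/2}$ for $0\le k\le2$. For $x=(x_1,\dots,x_n)$ with $x_i\in\mathbb R^{n_i}$, and $0<t\le p$, define
$$N_t(x)=\sup\Big\{\sum_ic_i(k_i)|x_i|:\ k_i\ge0,\ \sum_ik_i\le t\Big\}.$$
Then, under $\mu_1\otimes\dots\otimes\mu_n$,
$$\|f-\mathbb Ef\|_p\le C\sum_{j\ge0}\|N_{p/4^j}(\nabla f)\|_p .$$

In the applications the sum is dominated by a geometric series. Write $|x|_\beta$ for the $\ell_\beta$ norm of $(|x_i|)_{i\le n}$.

**Corollary B.** Let $\beta\in[2,\infty]$. If every $\mu_i$ satisfies $P_k(Bk^{1-1/\beta})$ for all $k\ge2$, then their product satisfies, for all $p\ge2$,
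$$\|f-\mathbb Ef\|_p\le CB\Big(\sqrt p\,\big\||\nabla f|_2\big\|_p+p^{1-1/\beta}\big\||\nabla f|_\beta\big\|_p\Big).$$
In particular, (2) holds with constant $C\sigma$ for every product of measures satisfying $P_2(\sigma)$.

Testing $mLSI(\Psi_{BL},D)$ on $1+\varepsilon u$ gives $P_2(\sqrt{D/2})$. So the conjecture is true for product measures. Both terms in (2) have the right order, as linear functions of exponential variables show [GK].

The case $\beta=2$ says that the Aida–Stroock inequalities $P_k(B\sqrt k)$, $k\ge2$, tensorize on their own. Gozlan [G1] proved that dimension-free Gaussian concentration is equivalent to Talagrand's transport inequality $T_2$. Hence the Aida–Stroock inequalities imply $T_2$.

On the line we obtain a characterization. Let $H:\mathbb R\to[0,\infty]$ be admissible, with $H(x)=x^2$ on $[-1,1]$. Assume only the *lower* bound in (G). Put $\Psi(x)=\sum_iH(x_i)$ and $a(k)=|1|_{H_k}$.

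**Theorem C.** For a measure $\nu$ on $\mathbb R$ with median $m$, the following are equivalent. The constant $B$ may differ between the statements.

(a) There is $B$ such that $\|f-\mathbb Ef\|_p\le B\||\nabla f|_{\Psi_p}\|_p$ under $\nu^{\otimes n}$, for all $n$, all $p\ge2$ and all $f$.

(b) $\nu$ satisfies a Poincaré inequality, and (a) holds with right-hand side $B\operatorname{ess\,sup}_{\mathbb R^n}|\nabla f|_{\Psi_p}$.

(c) $\nu$ satisfies a Poincaré inequality, and there is $B$ such that
$$\nu(x+Ba(k),\infty)\le e^{-k}\nu(x,\infty)\qquad(x\ge m,\ k\ge2),$$
together with the symmetric bound for the left tail.

These conditions hold whenever $\nu$ satisfies $mLSI(H,D)$.

Here $H$ may grow arbitrarily fast or take infinite values. The theorem goes beyond (1) even for $H(x)=x^2$. In that case (b) is equivalent to $T_2$, by [G1] and the fact that $T_2$ implies the Poincaré inequality [OV]. On the line, $T_2$ is strictly weaker than the log-Sobolev inequality [CG]. Condition (c) is modelled on Gozlan's criterion for transport inequalities [G2].

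### 1.3. New results for arbitrary measures

For admissible $\Psi$ define, with $\sup\emptyset=0$,
$$\Theta_p(x)=\sup\{s^p\Psi_p(x/s):1\le s<|x|_{\Psi_p}\},$$
$$\Lambda_p(f)=\int_1^p\big\||\nabla f|_{\Psi_t}\big\|_t\frac{dt}t+\inf\{\lambda>0:\mathbb E\,\Theta_p(\nabla f/\lambda)\le1\}.$$
Replacing $\Psi$ by $D\Psi$, we may normalize $D=1$.

**Theorem D.** Let $\Psi$ be any admissible function and let $p\ge2$. Then $dmLSI(\Psi,1,d)$ implies
$$\|f\|_p\le C^{1+d/r}\|f\|_r+C\Lambda_p(f)\qquad(1\le r\le p),$$
and $mLSI(\Psi,1)$ implies $\|f-\mathbb Ef\|_p\le C\Lambda_p(f)$.

Under (G), with any $D$, both conclusions hold with $\Lambda_p(f)$ replaced by
$$\frac L{\alpha-1}\big\||\nabla f|_{\Psi_p}\big\|_{\max(p,\beta)}.$$

Thus the term $(\beta KD)^{1/\alpha}$ can be deleted from (1). Also, Question 2 has a positive answer uniformly over $p\ge\beta$. The next theorem settles the remaining cases of both questions.

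**Theorem E.**

(i) There is a universal $D$ with the following property. For every $p\ge4$ there are a measure satisfying $mLSI(\Psi_{BL},D)$ and a smooth $f$ with
$$\|f-\mathbb Ef\|_p\ge p/9,\qquad \sqrt p\,\big\||\nabla f|_2\big\|_p+p\,\big\||\nabla f|_\infty\big\|_p\le C\sqrt p.$$

(ii) For every $2<p<\beta<\infty$, Question 2 has a negative answer on $\mathbb R$, even if the constant may depend on $p,K,\alpha,\beta,D,d$.

**Method.** To prove Theorem A we move all coordinates simultaneously along random paths, controlling both the speeds and the intermediate densities. Integrating a gradient along a random path is the idea of Maurey and Pisier. We also use the Dacorogna–Moser linear interpolation of densities, the sequential coupling of Marton and Talagrand, and the Burkholder–Gundy good-$\lambda$ method.

### 1.4. Two standard facts

If $v$ vanishes on a set of measure at least $1/2$, then Cauchy–Schwarz gives
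$$(\mathbb Ev)^2\le\operatorname{Var}v,\qquad \mathbb Ev^2\le2\operatorname{Var}v.\tag{3}$$
Assume $P_2(\sigma)$, and let $v=(u-M)_\pm$, where $M$ is a median of $u$. Applying (3) to $v^{k/2}$ and using Hölder's inequality gives $\|v\|_k\le k\sigma\||\nabla v|\|_k$. Therefore
$$P_2(\sigma)\ \Longrightarrow\ P_k(2k\sigma)\qquad(k\ge2).\tag{4}$$

## 2. Random paths in one factor

Fix a measure $\mu$. The *density at time $t$* of a measure on paths is the density of its time-$t$ marginal with respect to $\mu$. We use $\mathbf E$ for expectation over random paths.

We need the superposition principle [AGS, Theorem 8.2.1]. Let $(\nu_t)_{t\in[0,1]}$ be a weakly continuous family of probability measures solving $\partial_t\nu_t+\operatorname{div}(v_t\nu_t)=0$. Suppose that $\int_0^1\!\int|v_t|^r\,d\nu_t\,dt<\infty$ for some $r>1$. Then there is a random absolutely continuous path with marginals $\nu_t$ that solves $\dot\gamma_t=v_t(\gamma_t)$ for a.e. $t$.

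**Lemma 1.** Assume $P_k(c)$ with $k\ge2$. Let $0\le u\in L^{k'}$, $m=\mathbb Eu>0$ and $b\in\mathbb R$. There is a vector field $V$ with $\||V|\|_{k'}\le c\|u-b\|_{k'}$, and a measure $\Pi$ on absolutely continuous paths with densities $\rho_t=(1-t)u+tm$, along which $\dot\gamma_t=(V/\rho_t)(\gamma_t)$. In particular, for Borel $\phi\ge0$,
$$\int\!\!\int_0^1\phi(\gamma_t)|\dot\gamma_t|\,dt\,d\Pi=\mathbb E\,\phi|V|.\tag{5}$$

*Proof.* For $\phi\in C_c^\infty$,
$$|\mathbb E\,\phi(m-u)|=|\mathbb E(\phi-\mathbb E\phi)(u-b)|\le c\|u-b\|_{k'}\||\nabla\phi|\|_k .$$
Hahn–Banach gives $V$ with the stated norm and $\mathbb E\langle V,\nabla\phi\rangle=\mathbb E\,\phi(m-u)$. This is the continuity equation for $\nu_t=\rho_t\mu/m$ and $v_t=V/\rho_t$. Since $\rho_t\ge tm$, the integrability condition holds for $1<r<k'$. Apply the superposition principle and multiply by $m$. ∎

The next lemma spreads out a large density.

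**Lemma 2.** Assume $P_k(c)$ with $k\ge2$. Let $0\le u\le e^k$ and $m=\mathbb Eu\le1$. There is a measure on $17c$-Lipschitz paths on $[0,1]$ whose densities $w_t$ satisfy
$$w_0=u,\qquad \mathbb Ew_t^{k'}\le Cm\quad(0\le t\le1),\qquad \mathbb Ew_1^2\le Cm.$$

*Proof.* We may assume $m>0$. Apply Lemma 1 with $b=0$ and put $W=|V|/c$. Then $\mathbb EW^{k'}\le\mathbb Eu^{k'}\le e^2m$.

Reparametrize each path as a path $\eta$ of speed $c$ on an interval $[0,\ell]$, and extend it by constants to $\mathbb R$. By (5),
$$\int\!\!\int_0^\ell\phi(\eta_s)\,ds\,d\Pi=\mathbb E\,\phi W.$$
Choose $\tau$ uniformly in $[0,16]$, independently. Discard the pair $(\eta,\tau)$ if $\tau<\ell$ and $W(\eta_\tau)>1$. The discarded mass is at most
$$\tfrac1{16}\mathbb E\,W\mathbf 1_{W>1}\le e^2m/16\le m/2.$$
On the retained part, $\eta_\tau$ has a density $z\le m+\frac1{16}W\mathbf 1_{W\le1}\le2$, and $\mathbb Ez\le m$.

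Choose $U$ uniformly in $[0,1]$, independently. On the retained part put
$$\zeta_t=\eta_{\min(\tau,\,17t-U)}.$$
This path is $17c$-Lipschitz and runs from $\eta_0$ to $\eta_\tau$. At a fixed time $t$ it equals $\eta_0$, or $\eta_\tau$, or $\eta_s$ with $s=17t-U\in(0,\ell)$. The variable $s$ is independent of $\eta$ and has density at most $1$. So the density of $\zeta_t$ is at most $u+z+W$, whose $L^{k'}$ norm is at most $Cm^{1/k'}$. At time $1$ the density is $z$, and $\|z\|_2\le\sqrt{2m}$.

The discarded part has initial density at most $u$ and mass at most $m/2$. Repeat the construction with that density, continue indefinitely, and add the resulting measures. Minkowski's inequality completes the proof, since $\sum_j2^{-j/k'}\le\sum_j2^{-j/2}<\infty$. ∎

The next lemma halves the $L^2$ distance to equilibrium, at bounded speed.

**Lemma 3.** Assume $P_2(\sigma)$. Let $h$ be a probability density with $\theta=\|h-1\|_2<\infty$. There is a random $27\sigma$-Lipschitz path $\zeta$ on $[0,1]$, with densities $h_t$, such that
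$$h_0=h,\quad \|h_t-1\|_2\le C\theta,\quad \|h_1-1\|_2\le\theta/2,\quad \mathbf E|\dot\zeta_t|^2\le C\sigma^2\theta^2\ \text{ for a.e. }t.$$

*Proof.* Rescale so that $\sigma=1$. Apply Lemma 1 with $k=2$, $u=h$ and $b=1$, so that $\||V|\|_2\le\theta$. Substitute $t=s^2$ and extend the path by constants outside $[0,1]$. We obtain a random path $\gamma_s$ whose densities $\rho_s$ satisfy $|\rho_s-1|\le|h-1|$. Since $\rho_s\ge s^2$ on $[0,1]$,
$$\mathbf E\int|\dot\gamma_s|^2ds=\int_0^1\mathbb E\,\frac{4s^2|V|^2}{\rho_s}\,ds\le4\theta^2.$$

Define the delay
$$R(s)=\int_{-\infty}^s|\dot\gamma_r|\mathbf 1_{|\dot\gamma_r|>1}\,dr.$$
Then $\mathbf ER(1)\le4\theta^2$. By (5), the measure $\phi\mapsto\mathbf E\int\phi(\gamma_s)\,dR(s)$ has a density $w\le|V|$, and $\mathbb Ew\le4\theta^2$.

Take $\tau$ uniform in $[0,25]$ and $U$ uniform in $[0,1]$, independent of each other and of $\gamma$. Let $s_*=\inf\{s:R(s)>\tau\}$, with $\inf\emptyset=\infty$. Define $\eta$ and $\zeta$ by
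$$\eta_{s+R(s)}=\gamma_{\min(s,s_*)},\qquad \zeta_t=\eta_{27t-U}.$$
The path $\eta$ is $1$-Lipschitz, because $|\dot\gamma|\le1+R'$. It equals $\gamma_0$ on $(-\infty,0]$ and $\gamma_{\min(1,s_*)}$ on $[26,\infty)$. Moreover $\int|\dot\eta|^2\le\int|\dot\gamma|^2$. Averaging over $U$ gives $\mathbf E|\dot\zeta_t|^2\le27^2\cdot4\theta^2$.

*The endpoint.* The event $\{s_*<\infty\}$ has probability at most $4\theta^2/25$. On this event, $\gamma_{s_*}$ has a density $y\le w/25$ and $\gamma_1$ has a density $y'\le1$. Since $h_1=1+y-y'$,
$$\|h_1-1\|_2\le\theta/25+2\theta/5\le\theta/2.$$

*Intermediate times.* Put $r=27t-1$ and $I=[r,r+1]$. For $\phi\ge0$,
$$\mathbf E\phi(\zeta_t)=\mathbf E\int\mathbf 1_I(s+R(s))\,\phi(\gamma_{\min(s,s_*)})\,(ds+dR(s)).$$
The range $s>s_*$ contributes at most $\mathbb E\phi y$. In the range $s\le s_*$, the integral against $dR$ contributes at most $\mathbb E\phi w$. In the remaining integral, either $s\in I$ or $r-\min(25,R(1))\le s<r$. Consequently
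$$h_t\le\bar\rho+y+w+z,\qquad \bar\rho=\int_I\rho_s\,ds,$$
where $0\le z\le25(1+|h-1|)$ and $\mathbb Ez\le4\theta^2$.

From $z\le\min(z,25)+25|h-1|$ we get $\|z\|_2\le C\theta$. Hence $\|(h_t-1)_+\|_2\le C\theta$. Both $h_t$ and $\bar\rho$ are probability densities, so
$$\mathbb E(\bar\rho-h_t)_+=\mathbb E(h_t-\bar\rho)_+\le\mathbb E(y+w+z)\le C\theta^2.$$
Finally, $(1-h_t)_+\le|h-1|+\min\{1,(\bar\rho-h_t)_+\}$, so $\|(1-h_t)_+\|_2\le C\theta$. ∎

**Lemma 4.** Let $q\ge2$ be a power of $2$. Assume $P_k(c(k))$ for $k=2,4,8,\dots,q$, and put $c(0)=0$ and $\sigma=c(2)$. Let $g\le e^q$ be a probability density and $\mathcal E=\mathbb E\,g\log g$. There are a random locally Lipschitz path $(\gamma_t)_{t\ge0}$, with densities $h_t$, and a random variable $\kappa\in\{0,2,4,8,\dots,q\}$ such that:

1. $h_0=g$, $h_t\to1$ in $L^2$ as $t\to\infty$, and $\mathbb Eh_t^{1+1/q}\le1+C\mathcal E/q$ for all $t$.
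2. $|\dot\gamma_t|\le17c(\kappa)$ on $[0,1]$, and $\mathbf E\kappa\le C\mathcal E$.
3. For $j\ge0$ and a.e. $t\in[j+1,j+2]$, we have $|\dot\gamma_t|\le27\sigma$ and $\mathbf E|\dot\gamma_t|^2\le C\sigma^24^{-j}\mathcal E$.

*Proof.* Sums over $k$ run over $2,4,8,\dots,q$, so $\sum_k1/k\le1$. Put
$$u_k=(g-1)\mathbf 1\{e^{k/2}<g\le e^k\},\qquad m_k=\mathbb Eu_k,\qquad g_0=g-\sum_ku_k.$$
The function $x\log x-x+1$ is at least $(x-1)^2/(2e)$ on $[0,e]$, and at least $e^{-1}x\log x$ on $[e,\infty)$. Therefore
$$\|g_0-1\|_2^2+\sum_kkm_k\le2e\,\mathcal E.\tag{6}$$

During $[0,1]$, leave the mass $g_0\mu$ at rest and give it the label $\kappa=0$. Move the mass $u_k\mu$ by Lemma 2 and give it the label $\kappa=k$. This gives property 2, and $h_t=g_0+\sum_kw_{k,t}$. By Cauchy–Schwarz and (6),
$$\|h_1-1\|_2\le\|g_0-1\|_2+C\sum_k\sqrt{m_k}\le C\sqrt{\mathcal E}.$$

On each later unit interval apply Lemma 3, joining the paths by conditioning on their common endpoint. This gives property 3. It also gives $\|h_t-1\|_2^2\le C4^{-j}\mathcal E$ on $[j+1,j+2]$.

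It remains to prove the last bound in property 1. Put $s=1/q$ and
$$\Phi(x)=x^{1+s}-1-(1+s)(x-1).$$
We must show $\mathbb E\Phi(h_t)\le Cs\mathcal E$. From $x^s\le1+s(x-1)$ we get $\Phi(x)\le s(x-1)^2$, which settles the case $t\ge1$.

For $t\le1$ write $w=\sum_kw_{k,t}$. On $\{w\le1\}$,
$$\Phi(h_t)\le2s\big((g_0-1)^2+w\big).$$
On $\{w>1\}$ we have $1<h_t\le4w$. The function $\psi(x)=(x^{1+s}-x)_+$ is convex, non-decreasing and zero at $0$. Since $sk\le1$, concavity gives $x^s-1\le sk(x^{1/k}-1)$, and so $\psi(x)\le sk\,x^{1+1/k}$. Hence, on $\{w>1\}$,
$$\Phi(h_t)\le\psi(4w)\le\sum_k\frac1k\psi(4kw_{k,t})\le Cs\sum_kk\big(w_{k,t}+w_{k,t}^{k'}\big).$$
Integrate these two bounds, using Lemma 2 and (6). ∎

## 3. Proof of Theorem A and Corollary B

Let $\mu=\bigotimes_i\mu_i$ and $\sigma_i=c_i(2)$. By (4) we may assume $c_i(k)\le2k\sigma_i$ for $k\ge2$. Each $N_t$ is then a norm. By cutoff and mollification we may assume that $f$ is $C^1$, with $f$ and $\nabla f$ bounded.

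We have $N_2(x)^2=\sum_i\sigma_i^2|x_i|^2$. Tensorization of the variance, followed by the proof of (4), gives
$$\|f-\mathbb Ef\|_k\le2k\|N_2(\nabla f)\|_k\qquad(k\ge2).\tag{7}$$
This proves the theorem for $p<128$. For larger $p$ we first bound a quantile.

**Proposition 5.** Let $q\in[2,p]$ be a power of $2$, and put $S=\sum_{j\ge0}\|N_{q/4^j}(\nabla f)\|_{2q+2}$. Then, for a universal $C_1$,
$$\mu(|f-\mathbb Ef|>C_1S)\le4e^{-q}.$$

*Proof.* Suppose that $\mu(|f-\mathbb Ef|>b)>4e^{-q}$. We show that $b\le CS$. The open set $\{|f-\mathbb Ef|>b\}$ contains a finite union of boxes $A$ with $\mu(A)\ge4e^{-q}$.

*Step 1: conditional densities.* Let $\nu=\mu(\cdot\mid A)$ and $M_i=\mu(A\mid x_1,\dots,x_i)$. Under $\nu$, the conditional density of $x_i$ given $x_{<i}$ is $g_i=M_i/M_{i-1}$. Set $g_i=1$ where $M_{i-1}=0$. As $x_{<i}$ varies, only finitely many densities occur, so no measurable selection will be needed.

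Let $\mathcal E_i(x_{<i})=\int g_i\log g_i\,d\mu_i$. The chain rule for entropy gives
$$\int\sum_i\mathcal E_i\,d\nu=\log\frac1{\mu(A)}\le q.$$
Call $i$ *good* if $M_{i-1}\ge e^{-q}$ and $\mathcal E_1+\dots+\mathcal E_i\le4q$. This depends only on $x_{<i}$. Put $\tilde g_i=g_i$ if $i$ is good, and $\tilde g_i=1$ otherwise. These densities and their entropies satisfy, everywhere,
$$\tilde g_i\le e^q,\qquad \sum_i\tilde{\mathcal E}_i\le4q.\tag{8}$$

Stopping $M_i$ when it first falls below $e^{-q}$ gives $\nu(\min_iM_i<e^{-q})\le e^{-q}/\mu(A)\le1/4$. Markov's inequality gives $\nu(\sum_i\mathcal E_i>4q)\le1/4$. The probability measure $\tilde\nu=(\prod_i\tilde g_i)\mu$ agrees with $\nu$ where all indices are good. Hence $\tilde\nu(A)\ge1/2$.

*Step 2: the path.* Construct pairs $(\gamma^i,\kappa_i)$ successively, and let $\mathcal G_i$ be the $\sigma$-field generated by the first $i$ pairs. Given $\mathcal G_{i-1}$, draw the $i$-th pair from Lemma 4, applied to $\mu_i$ and the density $\tilde g_i(\gamma_0^1,\dots,\gamma_0^{i-1},\cdot)$.

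Put $\Gamma_t=(\gamma^1_t,\dots,\gamma^n_t)$. Then $\Gamma_0$ has law $\tilde\nu$. By property 1, the law of $\Gamma_t$ tends to $\mu$ in total variation.

Suppose that $Y_i\ge0$ is $\mathcal G_i$-measurable and $\mathbf E[Y_i\mid\mathcal G_{i-1}]\le1+C\tilde{\mathcal E}_i/q$. The partial products of $Y_ie^{-C\tilde{\mathcal E}_i/q}$ form a supermartingale. So (8) gives
$$\mathbf E\prod_iY_i\le e^{4C}.\tag{9}$$

Fix $t$. Let $h_i$ be the conditional density of $\gamma^i_t$ given $\mathcal G_{i-1}$, and put $Z=\prod_ih_i(\gamma^i_t)$. Then $Z>0$ almost surely. By property 1 and (9), $\mathbf EZ^{1/q}\le C$.

Integrating out the pairs in reverse order gives $\mathbf E[\phi(\Gamma_t)/Z]\le\int\phi\,d\mu$ for all $\phi\ge0$. By Hölder's inequality,
$$\mathbf E\phi(\Gamma_t)^2\le\Big(\mathbf E\frac{\phi(\Gamma_t)^{2q+2}}Z\Big)^{\frac1{q+1}}\big(\mathbf EZ^{1/q}\big)^{\frac q{q+1}}\le C\|\phi\|_{2q+2}^2.\tag{10}$$

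*Step 3: the derivative along the path.* First let $t\in[0,1]$. Since every $\kappa_i\le q$, greedy grouping splits the indices into at most $Q=1+2\sum_i\kappa_i/q$ groups, each with $\sum\kappa_i\le q$. By property 2,
$$\Big|\frac d{dt}f(\Gamma_t)\Big|\le17\sum_ic_i(\kappa_i)|\nabla_if(\Gamma_t)|\le17\,Q\,N_q(\nabla f(\Gamma_t)).$$
Applying (9) to $Y_i=e^{\kappa_i/q}\le1+2\kappa_i/q$ gives $\mathbf EQ^2\le C$.

Now let $t\in[j+1,j+2]$. Put
$$k_i=\frac{2|\dot\gamma^i_t|^2}{(27\sigma_i)^2}\le2,\qquad Q_t^2=1+\frac{4^j}q\sum_ik_i.$$
The numbers $k_i/Q_t^2$ have sum at most $q/4^j$, and $|\dot\gamma^i_t|=27\,Q_t\,c_i(k_i/Q_t^2)$. Thus
$$\Big|\frac d{dt}f(\Gamma_t)\Big|\le27\,Q_t\,N_{q/4^j}(\nabla f(\Gamma_t)).$$
Property 3 and (8) give $\mathbf EQ_t^2\le C$ for a.e. $t$.

By Cauchy–Schwarz and (10), $\int_0^\infty\mathbf E|\frac d{dt}f(\Gamma_t)|\,dt\le CS$. Therefore
$$b/2\le\mathbf E|f(\Gamma_0)-\mathbb Ef|\le CS+\|f-\mathbb Ef\|_1\le CS,$$
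where the last step uses (7) with $k=2$. ∎

*Proof of Theorem A.* Let $p\ge128$ and $\mathbb Ef=0$. Choose a power of two $q\in(p/16,p/8]$, so that $2q+2\le p/2$. Let $\mathbb E_i$ denote conditional expectation given $x_1,\dots,x_i$. Put
$$f_i=\mathbb E_if,\qquad \Delta=\max_i|f_i-f_{i-1}|,\qquad S_i=\sum_{j\ge0}\big(\mathbb E_iN_{p/4^j}(\nabla f)^{p/2}\big)^{2/p},$$
and $T=\Delta+C_1\max_iS_i$.

We first bound $T$. Doob's $L^2$ inequality, applied to each summand, gives
$$\|\max_iS_i\|_p\le4^{1/p}\sum_j\|N_{p/4^j}(\nabla f)\|_p.$$
Next, apply $P_p(c_i(p))$ to $f_i$ in the variable $x_i$, and then Jensen's inequality. This gives
$$\mathbb E\Delta^p\le\mathbb E\sum_ic_i(p)^p|\nabla_if|^p\le4p^2\,\mathbb E\,N_p(\nabla f)^{p-2}N_2(\nabla f)^2\le4p^2\,\mathbb EN_p(\nabla f)^p.$$
Here we used $c_i(p)|x_i|\le N_p(x)$ and $c_i(p)\le2p\sigma_i$. Hence
$$\|T\|_p\le C\sum_j\|N_{p/4^j}(\nabla f)\|_p.$$

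Proposition 5, applied in the variables $x_{i+1},\dots,x_n$, gives
$$\mu\big(|f-f_i|>C_1S_i\mid x_1,\dots,x_i\big)\le4e^{-q}.$$
Let $\varepsilon=1/32$, $\lambda>0$ and $\tau=\min\{i:|f_i|>\lambda\}$. If $|f|>(1+\varepsilon)\lambda$ and $T\le\varepsilon\lambda$, then $\tau\le n$ and
$$|f-f_\tau|>\varepsilon\lambda-\Delta\ge C_1S_\tau.$$
Summing over the values of $\tau$ gives
$$\mu(|f|>(1+\varepsilon)\lambda)\le\mu(T>\varepsilon\lambda)+4e^{-q}\mu\big(\max_i|f_i|>\lambda\big).$$

Integrate against $p\lambda^{p-1}d\lambda$ and use Doob's inequality, with $(p')^p\le4$:
$$(1+\varepsilon)^{-p}\|f\|_p^p\le\varepsilon^{-p}\|T\|_p^p+16e^{-p/16}\|f\|_p^p.$$
For $p\ge128$ we have $16e^{-p/16}\le\frac12e^{-p/32}\le\frac12(1+\varepsilon)^{-p}$. Thus $\|f\|_p\le C\|T\|_p$. ∎

*Proof of Corollary B.* Treat the indices with $k_i\le2$ and those with $k_i>2$ separately. Hölder's inequality gives
$$N_t(x)\le B\big(\sqrt{2t}\,|x|_2+t^{1-1/\beta}|x|_\beta\big).$$
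In Theorem A, both terms produce geometric series with ratio at most $1/2$. The last assertion follows from (4) and the case $\beta=\infty$. ∎

## 4. Proof of Theorem D

We differentiate moments, as in [AS] and [ABW]. The change is to apply the argument to a function bounded below by $1$, which lets us start from exponent $1$ instead of $\beta$.

Let $u$ be $|f|$ or $(f-M)_\pm$, where $M$ is a median of $f$. Fix $\lambda>10\Lambda_p(f)$ and put $F=1+u/\lambda$. The definition of $\Theta_p$ gives $\Theta_p(sx)\le s^p\Theta_p(x)$ for $0<s\le1$. Hence $\mathbb E\Theta_p(\nabla F)\le10^{-p}$.

For $1\le t\le p$ we claim that
$$F^t\Psi_t(\nabla F/F)\le F^{t-1}|\nabla F|_{\Psi_t}+\Theta_p(\nabla F).$$
If $|\nabla F|_{\Psi_t}\le F$, this follows because $\Psi_t(y)\le|y|_{\Psi_t}$ whenever $|y|_{\Psi_t}\le1$. Otherwise $1\le F<|\nabla F|_{\Psi_p}$, and the left side is at most $F^p\Psi_p(\nabla F/F)\le\Theta_p(\nabla F)$.

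Apply $dmLSI(\Psi,1,d)$ to $F^{t/2}$. Using the claim, Hölder's inequality and $\|F\|_t\ge1$, we obtain
$$\frac d{dt}\log\|F\|_t=\frac{\operatorname{Ent}F^t}{t^2\,\mathbb EF^t}\le\frac{\||\nabla F|_{\Psi_t}\|_t+10^{-p}}t+\frac d{t^2}.$$
Since $\frac1{10}+10^{-p}\log p\le\frac19$,
$$\|F\|_t\le e^{1/9+d(1/s-1/t)}\|F\|_s\qquad(1\le s\le t\le p).\tag{11}$$

*The case $d=0$.* Take $u=(f-M)_\pm$. By (3) and (11),
$$(\mathbb EF-1)^2\le\operatorname{Var}F\le(e^{2/9}-1)(\mathbb EF)^2\le\tfrac14(\mathbb EF)^2.$$
So $\mathbb EF\le2$ and $\|F\|_p\le3$. Hence $\|f-\mathbb Ef\|_p\le2\|f-M\|_p\le12\lambda$.

*General $d$.* Take $u=|f|$. By (11), $\|f\|_p\le e^2(\|f\|_s+\lambda)$ whenever $1\le s\le p$ and $d(1/s-1/p)\le1$. If $s=r$ is allowed, we are done.

Otherwise choose $s\in(r,p)$ with $1/s=1/p+1/d$. Interpolation gives $\|f\|_s\le\|f\|_r^\vartheta\|f\|_p^{1-\vartheta}$ with $\vartheta\ge r/d$. Either $\|f\|_p\le2e^2\lambda$, or $\|f\|_p\le2e^2\|f\|_s$. In the second case $\|f\|_p\le(2e^2)^{d/r}\|f\|_r$.

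*The statement under (G).* Condition (G) gives $\Psi_p(y)\le K\max(|y|_{\Psi_p}^\alpha,|y|_{\Psi_p}^\beta)$. Therefore
$$D\Psi(x)\le\tilde\Psi(x):=p\max(z^\alpha,z^\beta),\qquad z=L|x|_{\Psi_p}/p.$$
The function $\tilde\Psi$ is admissible, and $dmLSI(\tilde\Psi,1,d)$ holds. For $t\le p$, direct computation gives
$$|x|_{\tilde\Psi_t}=L(t/p)^{1-1/\alpha}|x|_{\Psi_p},\qquad \tilde\Theta_p(x)\le(L|x|_{\Psi_p})^{\max(p,\beta)}.$$
Hence $\tilde\Lambda_p(f)\le(\frac\alpha{\alpha-1}+1)L\,\||\nabla f|_{\Psi_p}\|_{\max(p,\beta)}$. ∎

## 5. Proof of Theorem C

Let $0<t\le p$ and $s=(t/(Kp))^{1/\alpha}$. By the lower bound in (G), $\Psi(px)\le p$ implies $\Psi(spx)\le t$. Therefore
$$|x|_{\Psi_t}\le K^{1/\alpha}(t/p)^{1-1/\alpha}|x|_{\Psi_p}.\tag{12}$$

**$mLSI(H,D)$ implies (b).** Testing on $1+\varepsilon u$ gives the Poincaré inequality. By subadditivity of entropy, $\nu^{\otimes n}$ satisfies $mLSI(D\Psi,1)$. Apply Theorem D to $D\Psi$. The second term of $\Lambda_p(f)$ is at most $\operatorname{ess\,sup}|\nabla f|_{(D\Psi)_p}$, since $\Theta_p$ vanishes on the corresponding unit ball. Now use $|x|_{(D\Psi)_t}\le\max(1,D)|x|_{\Psi_t}$ and (12).

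**(a) implies (b).** The case $n=1$, $p=2$ is the Poincaré inequality. The rest is immediate.

**(b) implies (c).** Fix $x\ge m$ with $\pi=\nu(x,\infty)>0$. For $h>0$ let $\pi'=\nu(x+h,\infty)$. Take $n=\lfloor1/(2\pi)\rfloor\ge1/(4\pi)$ and
$$f(y)=\max_{i\le n}\min\{(y_i-x)_+,h\}.$$
Almost everywhere, $\nabla f$ is zero or a coordinate vector. So $|\nabla f|_{\Psi_k}\le a(k)$. The function $f$ vanishes with probability at least $1/2$, and hence
$$\|f\|_k\le3\|f-\mathbb Ef\|_k\le3Ba(k).$$
It equals $h$ with probability $1-(1-\pi')^n\ge n\pi'/2\ge\pi'/(8\pi)$. Taking $h=9eBa(k)$ gives $\pi'/\pi\le8(3e)^{-k}\le e^{-k}$. The left tail is treated in the same way.

**(c) implies (a).** Assume $P_2(\sigma)$. Fix $k\ge2$ and put $h=Ba(k)$. Let $x_j\ge m$ be the smallest point with $\nu(x_j,\infty)=\frac12e^{-jk}$, and let $I_j=[x_j,x_{j+1}]$. By (c), each $I_j$ has length at most $h$.

Let $u$ be bounded and Lipschitz with $u(m)=0$, and put $\varepsilon_j=\|u'\mathbf 1_{I_j}\|_k$. For $\lambda>e^{j+1}\varepsilon_j$ define
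$$v(x)=\int_{-\infty}^x|u'|\mathbf 1_{I_j}\mathbf 1_{|u'|>\lambda}\,dy.$$
This function vanishes to the left of $m$. By (3) and $P_2(\sigma)$,
$$\tfrac12e^{-(j+1)k}v(x_{j+1})^2\le\mathbb Ev^2\le2\sigma^2\lambda^{2-k}\varepsilon_j^k.$$
So $v(x_{j+1})\le2\sigma\lambda$, and $\int_{I_j}|u'|\,dy\le(h+2\sigma)\lambda$. Letting $\lambda$ decrease to $e^{j+1}\varepsilon_j$ and using $\nu(I_l)^{1/k}\le e^{-l}$, we get
$$\|u\mathbf 1_{I_l}\|_k\le e(h+2\sigma)\sum_{j\le l}e^{j-l}\varepsilon_j.$$
Apply Young's convolution inequality in $\ell_k$, and argue likewise to the left of $m$. This gives $P_k(C(h+\sigma))$. Since $a(k)\ge a(1)=1$, we obtain $P_k(B'a(k))$ for all $k\ge2$, with $B'$ independent of $k$.

Apply Theorem A with $c_i(k)=B'a(k)$ for $k\ge2$. We have $a(k)=\sqrt k$ for $k\le1$, and $a(2)\le2$. So $c_i(k)\le2B'a(k)$ for all $k>0$.

We also have
$$a(k)y\le k+H(y)\qquad(y\ge0).$$
Indeed, if $0<b<a(k)$, then $H(k/b)>k$. Monotonicity of $H(y)/y$ gives $by\le H(y)$ for $y\ge k/b$, while $by\le k$ for smaller $y$.

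Take $y=t|x_i|/|x|_{\Psi_t}$ and $k=k_i$, and sum over $i$. This gives $N_t(x)\le4B'|x|_{\Psi_t}$. Theorem A and (12) now give (a). ∎

## 6. Proof of Theorem E

### Part (i)

We coil an exponential distribution inside a set of small diameter.

Fix an even $n\ge p$. Let $\Omega$ be a planar disc of radius $r=1/(4\sqrt n)$. Choose a smooth simple unit-speed arc of length $p$ in its interior. For small $\delta$, normal coordinates along the arc give a diffeomorphism $G$ from $[0,p]\times[0,\delta]$ onto a tube $T\subset\Omega$, with $\|DG\|\le2$ and $\|(DG)^{-1}\|\le2$.

Give the rectangle, with coordinates $(s,y)$, the probability density proportional to $e^{-s}$. This product measure satisfies $P_2(2)$. For the first factor, this follows by integrating $\int_0^p(u-u(0))^2e^{-s}ds$ by parts. Its image $\nu$ under $G$ therefore satisfies $P_2(4)$.

Let $\gamma$ be a Gaussian measure centred at an interior point of $T$ and conditioned on $\Omega$. If its variance is small, then $\gamma(T)\ge1/2$, and $\gamma$ satisfies $P_2(1)$ by the Brascamp–Lieb inequality. Put
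$$\mu_0=(1-\varepsilon)\nu+\varepsilon\gamma,$$
with $\varepsilon>0$ so small that $\varepsilon\gamma|_T\le(1-\varepsilon)\nu$.

Since $\gamma(T)\ge1/2$, we have $\mathbb E_\gamma u^2\le5\operatorname{Var}_\gamma u+4\int_Tu^2d\gamma$. So if $\mathbb E_\nu u=0$, then
$$\mathbb E_{\mu_0}u^2\le5(1-\varepsilon)\operatorname{Var}_\nu u+5\varepsilon\operatorname{Var}_\gamma u\le80\,\mathbb E_{\mu_0}|\nabla u|^2.$$
Thus $\mu_0$ satisfies $P_2(\sqrt{80})$.

Identify the plane with the span of the orthonormal vectors $n^{-1/2}(1,1,\dots,1)$ and $n^{-1/2}(1,-1,\dots,1,-1)$ in $\mathbb R^n$. Let $\mu$ be the product of $\mu_0$ and the uniform measure on a cube of diameter $r$ in the orthogonal complement. Then $\mu$ satisfies $P_2(\sqrt{80})$. It is equivalent to Lebesgue measure on a convex body of $\ell_1$-diameter at most $1$.

Suppose $\mathbb E\Psi_{BL}(\nabla F/F)F^2<\infty$. Then $|\nabla\log F|_\infty\le1/2$ almost everywhere on this body. Hence $F^2\le e\,\mathbb EF^2$ there, and
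$$\operatorname{Ent}F^2\le\frac{\operatorname{Var}F^2}{\mathbb EF^2}\le\frac{320\,\mathbb EF^2|\nabla F|^2}{\mathbb EF^2}\le320e\,\mathbb E|\nabla F|^2.$$
So $\mu$ satisfies $mLSI(\Psi_{BL},320e)$.

Extend $G(s,y)\mapsto s$ to a smooth function on the plane, independently of $\varepsilon$. Compose it with the orthogonal projection to obtain $f$ on $\mathbb R^n$. Its gradient lies in the plane, so
$$|\nabla f|_\infty\le\sqrt{2/n}\,|\nabla f|_2.$$
On $T$ we have $|\nabla f|_2\le2$. Also $\mathbb E_\nu f\le1$ and $\nu(f\ge p/2)=(1+e^{p/2})^{-1}$, which gives $\|f-\mathbb E_\nu f\|_{L^p(\nu)}\ge p/8$.

For sufficiently small $\varepsilon$ it follows that, under $\mu$, $\|f-\mathbb Ef\|_p\ge p/9$ and $\||\nabla f|_2\|_p\le3$. Since $n\ge p$, this proves (i). ∎

### Part (ii)

Take $\Psi(x)=|x|^\beta$, which satisfies (G) with $K=1$ and $\alpha=2$. Fix $b\in(p-1,\beta-1)$. For an integer $N\ge2$, let $\mu_N$ have density proportional to $|\sin\pi Nx|^b$ on $[0,1]$.

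The integral $\int_0^1|\sin\pi Nx|^{-b/(\beta-1)}dx$ is finite and independent of $N$. By Hölder's inequality, $\int_0^1|h'|\,dx\le B\|h'\|_{L^\beta(\mu_N)}$, with $B$ independent of $N$.

Given $F>0$ with $\mathbb EF^2=1$, put $h=F^{2/\beta}$. Since $\min_{[0,1]}h\le1$,
$$\operatorname{Ent}F^2\le\beta\log\max_{[0,1]}h\le\beta B\|h'\|_\beta\le\beta B\big(1+\mathbb E\Psi(F'/F)F^2\big).$$
Thus every $\mu_N$ satisfies $dmLSI(\Psi,\beta B,\beta B)$.

Let $f_\delta$ equal $1$ up to $1/N$, equal $0$ from $1/N+\delta$ on, and be linear in between. As $\delta\to0$,
$$\|f_\delta'\|_p^p=O(\delta^{b+1-p})\to0,\qquad \|f_\delta\|_p\to N^{-1/p},\qquad \|f_\delta\|_2\to N^{-1/2}.$$
The constant in Question 2 must therefore be at least $N^{1/2-1/p}$, which is unbounded in $N$. ∎
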